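\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\DR}{DR}

\begin{document}
\title[Injectivity on weakly pseudoconvex manifolds]{Injectivity for $\R$-Hodge modules and $\R$-divisors on weakly pseudoconvex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
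We extend Wu's injectivity theorem of Esnault--Viehweg type from projective manifolds to K\"ahler manifolds with a real analytic plurisubharmonic exhaustion. The cohomology groups need not be Hausdorff, the poles have arbitrary order, and the polar divisor needs no positivity. The limiting (log canonical) coefficients are allowed along a compact divisor, and an explicit threefold shows that this compactness cannot be dropped. For an exhaustion which is only smooth, we show that away from the limiting coefficients the kernel lies in the closure of zero, and that it vanishes for simple poles along a smooth divisor.
\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

The injectivity theorem of Esnault and Viehweg \cite[\S5]{EV} (see also \cite{Amb}) was generalized by Wu \cite[Thm.~1.2]{Wu} to the lowest Hodge piece of a polarizable real variation of Hodge structure (VHS) on a projective manifold. Both proofs rest on the degeneration of a Hodge-to-de Rham spectral sequence, and so on compactness. We prove Wu's theorem on weakly pseudoconvex K\"ahler manifolds, that is, K\"ahler manifolds with a smooth plurisubharmonic (psh) exhaustion, under an analyticity assumption at infinity. There the spectral sequence need not degenerate, and coherent cohomology need not be Hausdorff.

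We keep the reduction of poles by an invertible residue, which goes back to Deligne \cite{Del}, and combine it with the Bochner technique of Enoki and Takegoshi \cite{Eno,Tak}. The weight needed at infinity destroys the flatness of the connection. The resulting error is handled by the following principle:
{\bf poles can be traded for holomorphic derivatives of the curvature, and in the real analytic case finitely many of these derivatives generate all the others.}

\subsection{Main results}
Let $X$ be a complex manifold of dimension $n$, let $D=\sum D_i$ be a locally finite simple normal crossing divisor, and let $V$ be a polarizable real VHS on $U=X\setminus D$. Write $\cV$ for its flat bundle and $S(V)\subseteq\cV$ for the smallest nonzero step of the Hodge filtration. We follow the notation of \cite{Wu}. For an $\R$-divisor $B=\sum t_iD_i$, the Deligne lattices $\cV^{\le B}$ and $\cV^{\ge B}$ have residue eigenvalues along $D_i$ in $(t_i-1,t_i]$ and $[t_i,t_i+1)$ respectively. Their subbundles extending $S(V)$ are $S^{\le B}(V)$ and $S^{\ge B}(V)$.

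\begin{de}
A component $D_i$ is \emph{jumping} if $t_i$ is an eigenvalue of the residue of $\cV^{\le B}$ along $D_i$. For a line bundle $\cL$, we say that $\cL-B$ is \emph{semipositive with curvature $\Theta$} if $\cL$ has a singular metric which is locally $e^{-\varphi}\prod|z_i|^{-2t_i}$, where $D_i=(z_i=0)$, the function $\varphi$ is smooth, and $\Theta=\ii\partial\db\varphi\ge0$.
\end{de}

For the trivial VHS, $S^{\le B}(V)=\cO_X(-\lfloor B\rfloor)$, and $D_i$ is jumping exactly when $t_i$ is an integer.

\begin{thm}\label{thm:main}
Let $X$ be a K\"ahler manifold with a smooth psh exhaustion $\rho$, and let $\cL-B$ be semipositive with curvature $\Theta$. Let $C\le D$ be a compact reduced divisor, possibly zero, near which $\Theta=0$. Let $E$ be an effective divisor supported on $D$ whose jumping components lie in $C$. Assume:
\begin{enumerate}
\item[(A)] $\Theta$ is real analytic near $\supp E$, and $\rho$ is real analytic near $\supp E$ outside a compact subset of $X$.
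\end{enumerate}
Then, for $0<\epsilon\ll1$ and every $q$, the natural map
\[H^q(X,S^{\le B-\epsilon C}(V)\otimes\omega_X\otimes\cL)\to H^q(X,S^{\le B-\epsilon C}(V)\otimes\omega_X\otimes\cL(E))\]
is injective.
\end{thm}

To compare with \cite{Wu}, put
\[D_l=\sup\{B\mid\cV^{\le B}=\cV^{\le0}\},\qquad D_u=\inf\{B\mid\cV^{\ge B}=\cV^{\ge0}\}.\]
Then $D_l=-D_u=D$ for the trivial VHS, as in \cite{Wu}. (The two lattices appear interchanged in \cite[Def.~1.1]{Wu}.)

\begin{cor}\label{cor:wu}
Let $X$ be a K\"ahler manifold with a smooth psh exhaustion which is real analytic near $D$ outside a compact set. Let $\cL^N\simeq\cO_X(D')$, with $N\ge1$ and $D'$ effective and supported on $D$.
\begin{enumerate}
\item Suppose that $\frac1ND'\le D_l$, and that the components along which equality holds have compact union. Then for all effective $E$ supported on $\supp D'$ and all $q$, the following map is injective:
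\[H^q(X,S^{\le0}(V)\otimes\omega_X\otimes\cL)\to H^q(X,S^{\le0}(V)\otimes\omega_X\otimes\cL(E)).\]
\item Suppose that $\frac1ND'+D_u<0$, and that the components of $D$ not occurring in $D'$ have compact union. Then for all effective $E$ supported on $D$ and all $q$, the following map is injective:
\[H^q(X,S^{\ge-D}(V)\otimes\omega_X\otimes\cL^{-1})\to H^q(X,S^{\ge-D}(V)\otimes\omega_X\otimes\cL^{-1}(E)).\]
\end{enumerate}
\end{cor}

For projective $X$ this is exactly \cite[Thm.~1.2]{Wu}. More generally, if $D$ is compact, then Wu's statement holds unchanged on every weakly pseudoconvex K\"ahler manifold. The two compactness conditions cannot be omitted, even for the trivial VHS.

\begin{thm}\label{thm:ex}
There are a K\"ahler threefold $X$ with a real analytic psh exhaustion and a smooth divisor $D\subset X$ such that $H^1(X,\omega_X(D))\to H^1(X,\omega_X(3D))$ is not injective.
\end{thm}

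We do not know whether (A) can be removed from Theorem \ref{thm:main}. Without it we prove the following.

\begin{thm}\label{thm:smooth}
In Theorem \ref{thm:main}, take $C=0$ and omit \textup{(A)}.
\begin{enumerate}
\item The kernel is contained in the closure of zero. In particular, the map is injective if $X$ is holomorphically convex.
\item The map is injective if $E$ is reduced and smooth.
\end{enumerate}
\end{thm}

\subsection{Why weakly pseudoconvex manifolds?}
Holomorphically convex manifolds have real analytic psh exhaustions. So do all quotients of $\bbC^n$ by discrete subgroups, and the total spaces of unitary flat bundles over compact K\"ahler manifolds. These last examples may have only constant holomorphic functions and non-Hausdorff cohomology \cite{Kaz}. In that case there is no proper map to a Stein space to which a direct image theorem could be applied. Harmonic forms do not suffice either, since they do not detect the closure of zero.

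Analytic injectivity theorems of Koll\'ar--Enoki type are known on holomorphically convex K\"ahler manifolds; see \cite{Tak,Ohs,CDM,ZZ}, and \cite{CCM,QSZ} for log canonical pairs. Shentu and Zhao \cite{SZ} brought $L^2$ methods to the lowest Hodge piece, and we use their local results. The difficulty in passing to weakly pseudoconvex manifolds is pointed out in the footnote to \cite[Lem.~1.4]{CDM}; for extension theorems on such manifolds see \cite{Dem15,CR}. These injectivity and extension theorems assume a curvature inequality involving the divisor or subvariety concerned. No such inequality is available in the Esnault--Viehweg situation, where $\Theta=0$ and $E$ may be rigid.

\subsection{Structure}
The estimates and the reduction of poles are in \S2. Mixed Hodge modules enter only in Proposition \ref{prop:mhm}, which is not needed when $C=0$. The main theorems are proved in \S3, and \S4 contains two applications.

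\section{Deligne lattices and $L^2$ estimates}

We keep the hypotheses of Theorem \ref{thm:main}, except for (A). We fix $1\le q\le n$ and put $p=n-q$.

\subsection{Twisted Deligne lattices}
The flat connection of $\cV$ and the Chern connection of $\cL$ give a connection $\nabla'+\db$ on $\cV\otimes\cL|_U$, with
\begin{equation}\label{eq:curv}
\nabla'^2=0,\qquad \db\nabla'+\nabla'\db=-\ii\Theta\wedge.
\end{equation}
Norms are taken with the Hodge metric and the metric of $\cL$. The polarization and the metric of $\cL$ give a parallel Hermitian form $Q$. We choose its sign so that $Q(x,s)$ is the Hodge inner product whenever $s$ lies in $F=S(V)\otimes\cL|_U$. We extend $Q$ to a sesquilinear wedge pairing of forms.

By a \emph{lattice} we mean a bundle $\cM=\cV^{\le B'}\otimes\cL$. On a polydisk where $D=(z_1\cdots z_r=0)$, it has a frame in which
\[\nabla'=\partial-\partial\varphi+\sum_{i\le r}R_i\frac{dz_i}{z_i}.\]
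Here the $R_i$ are commuting constant matrices, and each frame vector lies in a joint generalized eigenspace. Put
\begin{align*}
\cE&=\cV^{\le B}\otimes\cL,& \cS&=S^{\le B}(V)\otimes\omega_X\otimes\cL,\\
\cE^+&=\cV^{\le B-\epsilon C}\otimes\cL,& \cS^+&=S^{\le B-\epsilon C}(V)\otimes\omega_X\otimes\cL.
\end{align*}
On $\cE$ the eigenvalues of $R_i$ lie in $(-1,0]$, and $0$ occurs exactly when $D_i$ is jumping. On $\cE^+$ they lie in $[-1,0)$ for $D_i\subseteq C$. We use three known facts.
\begin{enumerate}
\item[(H1)] $S^{\le B'}(V)$ is a subbundle of $\cV^{\le B'}$.
\item[(H2)] A frame vector with eigenvalues $(a_i)$ has norm $O(\prod|z_i|^{a_i-\delta})$ for every $\delta>0$.
\item[(H3)] A holomorphic section of $F$ is square integrable near a point of $X$, for a smooth volume form, if and only if it extends there to a section of $S^{\le B}(V)\otimes\cL$.
\end{enumerate}
For (H1) and (H2) see \cite{Sch}, \cite[\S2.3]{Wu} and \cite{Den}. Statement (H3) is proved in \cite{SZ} for $B=0$. The general case follows by tensoring $V$ locally with the sum of a unitary local system of rank one and its conjugate.

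Let $A^{a,b}(\cM)$ be the space of smooth $(0,b)$-forms on $X$ with values in $\Omega^a_X(\log D)(-D)\otimes\cM$. These spaces are stable under $\nabla'$ and $\db$. For $a=n$ they consist of the smooth $\cM$-valued $(n,b)$-forms.

\subsection{A complete metric and the Bochner inequality}
Fix a complete K\"ahler form $\eta$ on $X$; one is obtained by adding $\ii\partial\db e^\rho$ to any K\"ahler form. The next lemma is a variant of \cite[Thm.~1.5]{Dem82}.

\begin{lemma}\label{lem:metric}
There is a complete K\"ahler form $\tilde\eta\ge\eta/2$ on $U$ such that, locally on $X$, it has a bounded potential and logarithmic vector fields have bounded length.
\end{lemma}

\begin{proof}
Let $s$ be the canonical section of $\cO_X(D)$, and choose a smooth metric with $\psi=-\log|s|^2\ge3$. Put $\ell=\log\log\psi$, $P=e^{-\ell}$ and $\beta=\ii\partial\ell\wedge\db\ell$. The form $\partial\db\psi$ extends smoothly to $X$, so locally on $X$
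\[\beta-c\eta\le\ii\partial\db P\le3\beta+c\eta.\]
Choose real $\theta_\nu\in C_c^\infty(X)$ with locally finite supports and no common zero. Since $\partial P=-P\partial\ell$ and $0<P<1$, the Cauchy--Schwarz inequality gives constants $c_\nu$ with
\[\tfrac12\theta_\nu^2\beta-c_\nu\eta\le\ii\partial\db(\theta_\nu^2P)\le c_\nu(\beta+\eta).\]
Take $\tilde\eta=\eta+\sum\epsilon_\nu\ii\partial\db(\theta_\nu^2P)$, where $\epsilon_\nu>0$ and $\sum\epsilon_\nu c_\nu\le\frac12$. Locally on $X$ it is comparable to $\eta+\beta$. It is complete because $\eta$ is complete and $\ell\to\infty$ along $D$. Finally, $\xi(\ell)$ is locally bounded for every logarithmic vector field $\xi$.
\end{proof}

Unless stated otherwise we use $\tilde\eta$ and its volume form $dV$. The density $|x|^2dV$ of an $(n,b)$-form decreases when the metric increases. So by (H2) the elements of $A^{n,b}(\cE)$ are locally $L^2$ on $X$. The same holds for $A^{n-1,b}(\cE)$, whose elements are locally sums of contractions of such forms with logarithmic vector fields.

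The bundle $F$ is Nakano semipositive. On a small polydisk minus $D$, we may apply the H\"ormander--Demailly theorem \cite{Dem82} with the bounded potential of $\tilde\eta$ as a weight. Every $\db$-closed $L^2$ form of type $(n,b)$, $b\ge1$, with values in $F$ then has a primitive with an $L^2$ bound. By (H3), the $F$-valued $(n,\bullet)$-forms which are locally $L^2$ on $X$ together with their $\db$ form a fine resolution of $\cS$; compare \cite[Thm.~1.1]{SZ}. It contains the smooth Dolbeault resolution. The local bounds also show that the passage from closed forms to \v Cech cocycles is continuous. In particular, an $L^2_{\rm loc}$ limit of exact forms represents a class in the closure of zero.

Let $\kappa$ be smooth, convex and nondecreasing, and put $\sigma=e^{-\kappa}$. We write $\sigma,\sigma',\kappa',\dots$ also for their compositions with $\rho$. Global norms, inner products and $\db^*$ are taken with the measure $\sigma\,dV$. A \emph{test form} is a smooth $F$-valued $(n,q)$-form $f$ with compact support in $U$. Write
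\[f=g\wedge\tilde\eta^q/q!,\qquad e(f)^2=\|\db f\|^2+\|\db^*f\|^2,\]
where $g$ has type $(p,0)$. For an $(n,q)$-form $x$ with values in $\cV\otimes\cL$, we have $|\langle x,f\rangle|=|\int Q(\sigma x,g)|$.

\begin{lemma}\label{lem:bochner}
For every test form $f$,
\[\|\db g\|\le e(f),\qquad \|\nabla'g-\kappa'\partial\rho\wedge g\|\le\sqrt2\,e(f).\]
There is also a function $m_f\ge0$ with $\|m_f\|\le e(f)$ and the following property. If a $(0,1)$-covector $\alpha$ and a number $a\ge0$ satisfy
\[\ii\bar\alpha\wedge\alpha\le a^2\Theta_\kappa,\qquad\text{where }\Theta_\kappa=\Theta+\kappa'\ii\partial\db\rho+\kappa''\ii\partial\rho\wedge\db\rho,\]
then $|\bar\alpha\wedge g|\le a\,m_f$ at that point.
\end{lemma}

\begin{proof}
Let $D'_F$ be the $(1,0)$-part of the Chern connection of $F$ with weight $\sigma$, and let $\vartheta$ be the Higgs field. We have the orthogonal decomposition
\[\nabla'g-\kappa'\partial\rho\wedge g=D'_Fg+\vartheta\wedge g.\]
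The Hodge star gives $\|D'_Fg\|=\|\db^*f\|$ and $\|\db g\|=\|(D'_F)^*f\|$. Define $m_f^2$ as the pointwise product $\langle[\Theta_\kappa,\Lambda]f,f\rangle$. The curvature of $S(V)$ has components $\vartheta_k^*\vartheta_j$ by Griffiths' formula \cite[Lem.~7.18]{Sch}. Hence the Bochner--Kodaira--Nakano identity reads
\[e(f)^2=\|\db g\|^2+\|\vartheta\wedge g\|^2+\|m_f\|^2.\]
The last assertion follows from $\langle[\ii\bar\alpha\wedge\alpha,\Lambda]f,f\rangle=|\bar\alpha\wedge g|^2$.
\end{proof}

\subsection{Weights at infinity}
The reduction of poles will differentiate $\sigma$, and the number of derivatives may be unbounded on $X$. We therefore need weights of arbitrarily fast decay whose derivatives obey bounds fixed in advance.

\begin{lemma}\label{lem:weight}
There are locally bounded functions $M_j$ on $\R$ and constants $c_0,t_0>0$ with the following property. For every locally bounded function $\mu$ on $\R$ there is a smooth convex $\kappa$ such that $\kappa=0$ on $(-\infty,1]$, $\kappa''>0$ on $(1,\infty)$, $\kappa'\ge c_0$ on $[2,\infty)$, $\kappa\ge\mu$ on $[t_0,\infty)$, and
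\begin{equation}\label{eq:weight}
|\sigma^{(j)}|\le M_j\,\sigma^{7/8}\min(1,\sqrt{\kappa''})\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be the smooth function with $\chi=0$ on $(-\infty,1]$ and $\chi''(t)=e^{-1/(t-1)}$ for $t>1$. For $j\ge1$, $|\chi^{(j)}|$ is at most a locally bounded multiple of $\min(1,\sqrt{\chi''})$. Let $\chi(t_0)=2$. For integers $l\ge2$ let $x_l$ be the maximum of $1$ and $\sup\{\mu(t)\mid2\le\chi(t)\le l+1\}$. Put $a_0=1$, $a_m=2^mx_{m+1}$ for $m\ge1$, and
\[\tau(x)=\sum_{m\ge0}\frac{x}{x+a_m}.\]
This is an increasing concave diffeomorphism of $[0,\infty)$, and
\[\tau(x_l)\le l,\qquad(1+x)^{-2}\le\tau'\le2,\qquad|\tau^{(j)}|\le j!\,\tau'.\]
Its inverse $k$ is convex, with $k(l)\ge x_l$ and $\frac12\le k'\le(1+k)^2$. By induction, $k^{(j)}$ is $(k')^j$ times a universal polynomial in the ratios $(\tau^{(a)}/\tau')\circ k$. Thus $|k^{(j)}|\le c_j(1+k)^{2j}$, with $c_j$ independent of $\mu$.

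Take $\kappa=k\circ\chi$. Then $\kappa\ge\mu$ on $[t_0,\infty)$, $\kappa'\ge\chi'/2$ and $\kappa''\ge\chi''/2$. The quotient $\sigma^{(j)}/\sigma$ is a universal polynomial in derivatives of $k$ and $\chi$, and each monomial contains a derivative of $\chi$. Every power of $1+\kappa$ is bounded by a constant times $e^{\kappa/8}$. This gives \eqref{eq:weight}.
\end{proof}

From now on $\kappa$ is given by this lemma, and $\mu$ will be chosen last. A \emph{$\sigma$-form} in $A^{a,b}(\cM)$ is a locally finite sum $\sum_{j\ge0}\sigma^{(j)}x_j$, where the $x_j\in A^{a,b}(\cM)$ do not depend on $\mu$. By the Leibniz rule, a linear differential operator between such spaces which is independent of $\mu$ takes $\sigma$-forms to $\sigma$-forms. We write $\partial_l=\partial/\partial z_l$ in a chart.

\begin{prop}\label{prop:est}
Let
\[x=\db v_0+\nabla'b_0+\sum_\nu\alpha_\nu\wedge c_\nu\in A^{n,q}(\cE),\]
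where $v_0,b_0,c_\nu$ are $\sigma$-forms in $A^{\bullet,\bullet}(\cE)$, and the $c_\nu$ are supported in a fixed locally finite family of compact subsets of charts. Suppose that for each $\nu$ one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha_\nu=\db(\partial_l\varphi)$ for some $l$;
\item[(b)] $\alpha_\nu=\db\rho$, and $c_\nu$ involves only the $\sigma^{(j)}$ with $j\ge1$;
\item[(c)] $\alpha_\nu=\db(\partial_l\rho)$ for some $l$, and $\rho\ge2$ on $X$.
\end{enumerate}
If $\mu$ grows fast enough, then $\int Q(x,g)=O(e(f))$, uniformly in the test form $f$.
\end{prop}

\begin{proof}
By Stokes' theorem,
\[\int Q(x,g)=\pm\int Q(v_0,\nabla'g)\pm\int Q(b_0,\db g)\pm\sum_\nu\int Q(c_\nu,\bar\alpha_\nu\wedge g).\]
In cases (a) and (c), the Cauchy--Schwarz inequality for the semipositive forms $\Theta$ and $\ii\partial\db\rho$ shows that Lemma \ref{lem:bochner} applies with $a^2=\varphi_{l\bar l}$ and $a^2=\rho_{l\bar l}/c_0$ respectively. We also have $\sqrt{\kappa''}\,|\partial\rho\wedge g|\le m_f$. By \eqref{eq:weight} this gives
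\[|\sigma^{(j)}\partial\rho\wedge g|\le M_j\sigma^{7/8}m_f\quad(j\ge1),\qquad|\kappa'\partial\rho\wedge g|\le M_1\sigma^{-1/8}m_f.\]
So the sum of the absolute values of the integrands is at most
\[\sigma^{3/4}\,G\cdot\big(|\nabla'g-\kappa'\partial\rho\wedge g|+|\db g|+m_f\big)\,dV,\]
where $G$ is locally $L^2$ on $X$ and independent of $\mu$. Since $\rho$ is an exhaustion, $\int\sigma^{1/2}G^2dV<\infty$ when $\mu$ grows fast enough. Now apply the Cauchy--Schwarz inequality and Lemma \ref{lem:bochner}.
\end{proof}

\subsection{Reduction of poles}
Let $\cM$ be a lattice on which $R_i+1$ is invertible. In a chart put $K_i=(R_i+1)^{-1}\iota_{z_i\partial_i}$, where $\iota$ is contraction. Cartan's formula gives
\begin{equation}\label{eq:T}
T_i:=1-\nabla'K_i-K_i\nabla'=-z_i(R_i+1)^{-1}(\partial_i-\partial_i\varphi).
\end{equation}
Here $\partial_i$ acts on the coefficients in the frame of $\cM$ and the coordinate frame of $\Omega^a_X(\log D)(-D)$. Thus $T_i$ maps $A^{a,b}(\cM)$ to $A^{a,b}(\cM(-D_i))$.

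\begin{lemma}\label{lem:global}
There is a linear differential operator $K$ of bidegree $(-1,0)$, locally of finite order, which preserves $A^{\bullet,\bullet}(\cE^+)$ and $A^{\bullet,\bullet}(\cE^+(E))$ and is such that $T=1-\nabla'K-K\nabla'$ maps the second space into the first.
\end{lemma}

\begin{proof}
We remove the components of $E$ one at a time. Let $\cM=\cE^+(E')$, where $0\le E'\le E$ and $D_i$ has multiplicity $k\ge1$ in $E'$. If $D_i\subseteq C$, the eigenvalues of $R_i+1$ lie in $[-k,1-k)$. Otherwise $D_i$ is not jumping, and they are not integers. In both cases $R_i+1$ is invertible.

Cover $D_i$ by charts, with operators $K_{i,\nu}$ as above. Put $K'=\sum\lambda_\nu K_{i,\nu}$, where $\lambda_\nu$ is a partition of unity near $D_i$. The residue, and the restriction of $z_i\partial_i$ to $T_X(-\log D)|_{D_i}$, do not depend on the chart. So the difference of two $K_{i,\nu}$ is divisible by $z_i$. Near $D_i$ we have $\sum\partial\lambda_\nu=0$ and
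\[T':=1-\nabla'K'-K'\nabla'=\sum\lambda_\nu T_{i,\nu}-\sum\partial\lambda_\nu\wedge K_{i,\nu}.\]
Hence $T'$ maps $A^{\bullet,\bullet}(\cM)$ to $A^{\bullet,\bullet}(\cM(-D_i))$. Both $K'$ and $T'$ preserve the spaces attached to all twists of $\cM$ by divisors supported on $D$.

Two steps compose by $T''T'=1-[\nabla',K'+K''T']$, with the graded commutator. We choose the operators $K'$ with locally finite supports. Then the composite of all steps is locally finite.
\end{proof}

The next lemma is the only place where analyticity is used.

\begin{lemma}\label{lem:local}
Let $\alpha$ be a smooth $(0,1)$-form near a point of $X\setminus C$. On a sufficiently small chart around that point, the following holds for every compactly supported $c\in A^{n,q-1}(\cE(E))$.
\begin{enumerate}
\item We have $\alpha\wedge c=\nabla'b+\sum_\beta(\partial^\beta\alpha)\wedge c_\beta$, a finite sum with $c_\beta\in A^{n,q-1}(\cE)$ and $b\in A^{n-1,q}(\cE(E))$. Here $\partial^\beta$ is a monomial in the $\partial_i$, acting on the coefficients of $\alpha$.
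\item If $\alpha$ is real analytic, we can arrange that only $\beta=0$ occurs.
\end{enumerate}
The forms $b$ and $c_\beta$ are obtained from $c$ by fixed linear differential operators.
\end{lemma}

\begin{proof}
We use only indices $i$ with $D_i\subseteq\supp E$. These components are not jumping, so $R_i+1$ is invertible on every twist of $\cE$ by an integral divisor supported on $D$. An $(n,q)$-form is congruent to its image under $T_i$ modulo the image of $\nabla'$. By \eqref{eq:T},
\begin{equation}\label{eq:down}
T_i(\alpha\wedge c)=\alpha\wedge T_ic-(\partial_i\alpha)\wedge z_i(R_i+1)^{-1}c.
\end{equation}
Both coefficients on the right have gained a factor $z_i$. Iteration proves (1).

For (2), the ring of real analytic germs is Noetherian. So there is an $m$ such that, on a small chart, the $C^\infty$-span of the $\partial^\beta\alpha$ with $|\beta|\le m$ is stable under the $\partial_i$. We can therefore iterate \eqref{eq:down} as often as we like while keeping $|\beta|\le m$. We continue until every $c_\beta$ lies in $A^{n,q-1}(\cE(-mE_{\rm red}))$.

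We then move the derivatives off $\alpha$. For a $(0,1)$-form $\alpha'$ and an $(n,q-1)$-form $c'$,
\[(\partial_i\alpha')\wedge c'=\nabla'\iota_{\partial_i}(\alpha'\wedge c')-\alpha'\wedge\nabla'\iota_{\partial_i}c'.\]
Each use of this identity costs one factor $z_i$, and each term requires at most $m$ uses. So the final coefficient of $\alpha$ lies in $A^{n,q-1}(\cE)$.
\end{proof}

\subsection{Compact jumping components}
Along $C$ the poles can only be reduced to $\cE^+$, whose sections need not be $L^2$. We show that the remaining obstruction is finite dimensional and disappears in $H^q(X,\cS^+)$. Assume that $\rho<0$ on $C$. Fix a relatively compact neighborhood $W$ of $C$ on which $\Theta=0$ and $\rho<0$, and a function $\theta\in C_c^\infty(W)$ equal to $1$ near $C$. On $W$ we have $\sigma=1$, and we choose frames of $\cL$ with $\varphi=0$.

\begin{prop}\label{prop:compact}
There are finitely many smooth $\db$-closed $\cS$-valued $(0,q)$-forms $u_l$, supported in $\supp\theta$ and with zero class in $H^q(X,\cS^+)$, which have the following property. Let $v\in A^{n,q-1}(\cE^+)$ and $b\in A^{n-1,q}(\cE^+)$ be supported in $\supp\theta$, and suppose that $x=\db v+\nabla'b$ lies in $A^{n,q}(\cE)$. Then, uniformly in the test form $f$,
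\[\int Q(x,g)=O(e'(f)),\qquad e'(f):=e(f)+\sum_l|\langle u_l,f\rangle|.\]
\end{prop}

\begin{proof}
Cover $\supp\theta$ by finitely many small polydisks $P_\nu\Subset W$, and let $\lambda_\nu$ be a subordinate partition of unity near $\supp\theta$. Write $e=e(f)$ and $e'=e'(f)$. A section is called $O(e)$ if its coefficients are $O(e)$ on compact sets fixed in advance. The matrices $R_i$ are those of $\cE$. For an $\cE$-valued form $h$, let $h|_i$ be its pullback to $D_i$.

\noindent{\bf Step 1: holomorphic approximation.}
The density of a $(p,0)$-form increases with the metric. So for each coefficient $g_I$ of $g$, the $(n,1)$-form $\db(g_I\,dz_1\wedge\dots\wedge dz_n)$ has $L^2$ norm $O(e)$ on $P_\nu$. Solving $\db$ and using (H3), we get
\[g=g_\nu+r_\nu,\qquad g_\nu\in H^0(P_\nu,\Omega^p_X\otimes S^{\le B}(V)\otimes\cL),\qquad\|r_\nu\|_{L^2(\eta)}=O(e).\]
The holomorphic forms $g_\nu-g_{\nu'}$ and $\nabla'g_\nu=\nabla'g-\nabla'r_\nu$ are $O(e)$ as distributions off $D$. Hence they are $O(e)$ on compact sets off $D$, and then across $D$ by the maximum principle. Taking the residue of $\nabla'g_\nu$ gives $R_ig_\nu|_i=O(e)$ for all $i$.

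Let $\cK\subseteq\Omega^p_X\otimes\cE$ be the kernel of the $\cO_X$-linear map $h\mapsto(R_ih|_i)_i$. A morphism of coherent sheaves has closed range on sections over a polydisk. By the open mapping theorem there are sections $\hat g_\nu$ of $\cK$ with $g_\nu-\hat g_\nu=O(e)$. Put $\hat g=\sum\lambda_\nu\hat g_\nu$. Near $\supp\theta$, the form $g-\hat g$ is $O(e)$ in $L^2(\eta)$. The forms $\db\hat g$ and $\nabla'\hat g$ are smooth, $\cE$-valued and $O(e)$ there; the latter has no logarithmic poles by the definition of $\cK$.

\noindent{\bf Step 2: Stokes' formula.}
Fix a small $\delta_0>0$. Say that a form has \emph{growth $J$} if its norm with respect to $\eta$ is
\[O\Big(\prod_{i\in J}|z_i|^{-1-\delta}\prod_{i\notin J}|z_i|^{-1+\delta_0}\Big)\qquad\text{for all }\delta>0.\]
Forms with disjoint growth sets have integrable pairing. By (H2), smooth $\cE$-valued forms have growth $\emptyset$, and smooth $\cE^+$-valued forms have growth $\{i\mid D_i\subseteq C\}$. In a chart, extend $\hat g_\nu|_i$ so that its coefficients do not depend on $z_i$. It takes values in $\ker R_i$. So $\frac{dz_i}{z_i}\wedge\hat g_\nu|_i$ has growth $\{i\}$, and it differs from $\frac{dz_i}{z_i}\wedge\hat g_\nu$ by a form of growth $\emptyset$.

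Let $\zeta$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Apply Stokes' theorem with the cutoff $\zeta(\delta\psi)$, where $\psi$ is as in Lemma \ref{lem:metric}, and let $\delta\to0$. Every integrable term multiplied by $\delta\zeta'(\delta\psi)$ contributes $0$. This applies to $Q(\partial\psi\wedge b,\hat g)$, since $\partial\psi\wedge b\in A^{n,q}(\cE^+)$. As $\partial\psi+\sum dz_i/z_i$ is smooth, we obtain, for any $v,b,x$ as in the statement,
\begin{equation}\label{eq:stokes}
\int Q(x,g)=O(e)\pm\lim_{\delta\to0}\sum_{i,\nu}\int\delta\zeta'(\delta\psi)\,\lambda_\nu\,Q\Big(v,\frac{dz_i}{z_i}\wedge\hat g_\nu|_i\Big).
\end{equation}
The terms with index $i$ contribute $0$ if $v$ has growth $J$ with $i\notin J$.

\noindent{\bf Step 3: the restriction to $C$.}
For $D_i\subseteq C$, consider the finite dimensional space
\[Z_i=\{\gamma\in H^0(D_i,\Omega^p_{D_i}\otimes S^{\le B}(V)\otimes\cL)\mid R_i\gamma=0\}.\]
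For $\gamma\in Z_i$ choose holomorphic lifts $\gamma_\nu$ on $P_\nu$ with values in $S^{\le B}(V)\otimes\cL$. Summing over the charts which meet $D_i$, put
\[v_\gamma=\theta\sum_\nu\lambda_\nu\frac{dz_{i,\nu}}{z_{i,\nu}}\wedge\gamma_\nu\wedge\eta^{q-1},\qquad u_\gamma=\db v_\gamma.\]
Since $R_i\gamma=0$, the form $v_\gamma$ has values in $\cS^+$ and growth $\{i\}$. The differences of the forms $\frac{dz_{i,\nu}}{z_{i,\nu}}\wedge\gamma_\nu$ have no pole, so $u_\gamma$ has values in $\cS$. We take for the $u_l$ the forms $u_\gamma$, with $\gamma$ running through bases of the $Z_i$.

A section with values in $\ker R_i$ and coefficients independent of $z_i$ is parallel in the $z_i$-direction. So the pairing $Q$ of two such sections does not depend on $z_i$, and it is integrable on $D_i$ by (H2). Fix the other coordinates off the other components of $D$. The measures $\delta\zeta'(\delta\psi)\,dz_i\wedge d\bar z_i/|z_i|^2$ have uniformly bounded mass and tend to a fixed nonzero multiple of the Dirac mass at $0$. By dominated convergence, \eqref{eq:stokes} becomes
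\begin{equation}\label{eq:res}
\int Q(u_\gamma,g)=O(e)+c\,(\gamma,\hat g|_i),\qquad(\gamma,\gamma'):=\int_{D_i}Q(\gamma,\gamma')\wedge\eta^{q-1},
\end{equation}
with a constant $c\ne0$.

We claim that $(\,,)$ is nondegenerate on $Z_i$. Near a general point of $D_i$, let $\gamma_I$ be the coefficients of $\gamma$, and let $s_I$ be lifts to $S^{\le B}(V)\otimes\cL$. By (H2),
\[Q(s_I,s_J)=Q(\gamma_I,\gamma_J)+O(|z_i|^{\delta_0/2}).\]
The left side is a Gram matrix for the Hodge metric, so $(Q(\gamma_I,\gamma_J))$ is positive semidefinite. If $(\gamma,\gamma)=0$, this matrix vanishes. Then $s_I/z_i$ is locally $L^2$, and (H3) gives $\gamma_I=0$. This proves the claim.

The cochain $(g_\nu|_i)$ has coboundary $O(e)$, and its image under $R_i$ is $O(e)$. Since $D_i$ is compact, the \v Cech differential has closed range and finite dimensional kernel. Hence there is $\gamma'\in Z_i$ with $g_\nu|_i-\gamma'=O(e)$. By \eqref{eq:res} and nondegeneracy, $\gamma'=O(e')$. Therefore $g_\nu|_i=O(e')$ for all $D_i\subseteq C$.

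\noindent{\bf Step 4: conclusion.}
We can now repeat the construction of $\hat g$ with $e'$ in place of $e$, and with $\cK$ replaced by its subsheaf defined by $h|_i=0$ for all $D_i\subseteq C$. In \eqref{eq:stokes}, the terms with $D_i\subseteq C$ are then zero. The other terms contribute $0$ by Step 2.
\end{proof}

The last ingredient is Wu's argument, applied to a quotient with compact support. We need the following facts about real mixed Hodge modules, which we regard as right $\mathcal D$-modules.
\begin{enumerate}
\item[(M1)] Let $V'$ be a polarizable real VHS on $W\setminus D$, with minimal extension $M$. Then $M\subseteq M(*C)\subseteq M(*D)$ are graded polarizable mixed Hodge modules, and the inclusions are strict for the Hodge filtration. The module $M$ is generated by $(\cV')^{\le0}\otimes\omega_W$. The lowest Hodge pieces of $M$ and $M(*D)$ have the same index, and they are $S^{\le0}(V')\otimes\omega_W$ and $S^{\ge-D}(V')\otimes\omega_W$. See \cite[\S3]{Sai90b}, and \cite{Sai90a}, \cite[\S2]{Wu} for real coefficients.
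\item[(M2)] If a graded polarizable real mixed Hodge module on a K\"ahler manifold has compact support, then its Hodge-to-de Rham spectral sequence degenerates at $E_1$. In the pure case this is part of the direct image theorem of \cite{Moc}. The mixed case follows by \cite[Prop.~2.15]{Sai90b}.
\end{enumerate}

\begin{prop}\label{prop:mhm}
The kernel of $H^q(X,\cS^+)\to H^q(X,\cS^+(E))$ is contained in the image of $H^q(X,\cS)$.
\end{prop}

\begin{proof}
On $W\setminus D$ the bundle $\cL$ is unitary flat. So $\cV\otimes\cL$ is a filtered direct summand of the real VHS obtained by adding its conjugate, and we may apply (M1) and (M2) to this summand. Let $M$ be its minimal extension, and let $N=M(*C)/M$, which is supported on $C$.

By strictness, the lowest piece of $M(*C)$ is the intersection of $M(*C)$ with the lowest piece of $M(*D)$. This intersection contains $\cS^+$ and equals $\cS$ off $C$. Comparing at the general points of the $D_i$, we see that it equals $\cS^+$. The corresponding piece of $N$ is thus $\cS^+/\cS$, and by (M2)
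\[H^q(X,\cS^+/\cS)\to\mathbb H^q(X,\DR(N))\]
is injective.

If $D_i$ is not jumping, differentiation by $\partial_i$ maps each twist $\cM$ of $\cE$ onto $\cM(D_i)/\cM$, because the residue is invertible. Hence $\cS^+(E)\subseteq M(*C)$ on $W$, and $\cS^+\to\DR(N)$ factors through $\cS^+(E)$. A class in the kernel therefore vanishes in $H^q(X,\cS^+/\cS)$.
\end{proof}

\section{Proofs of main theorems}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
We may assume $1\le q\le n$. After subtracting a constant from $\rho$, we have $\rho<0$ on $C$, and $\rho$ is real analytic near $\supp E\cap\{\rho\ge0\}$. Choose $W$ and $\theta$ as in \S2.5, with $\theta=0$ if $C=0$. By Proposition \ref{prop:mhm}, a class in the kernel is represented by a smooth $\cS$-valued form $u$. We have $u=\db v$ for some $v\in A^{n,q-1}(\cE^+(E))$.

\noindent{\bf Step 1.}
With the operators of Lemma \ref{lem:global}, put $w=K(\sigma v)$ and $v_0=T(\sigma v)$. Then $\sigma v=v_0+\nabla'w$, and \eqref{eq:curv} gives
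\begin{equation}\label{eq:start}
\sigma u=\db v_0-\nabla'\db w-\ii\Theta\wedge w-\sigma'\db\rho\wedge v.
\end{equation}
The last two terms vanish on $W$, and the last one vanishes where $\rho\le1$. By a partition of unity independent of $\mu$, we write them as a locally finite sum of terms $\alpha\wedge c$. Here $c$ is a $\sigma$-form in $A^{n,q-1}(\cE(E))$, supported in a small chart disjoint from $\supp\theta$. Either $\alpha=\db(\partial_l\varphi)$, or $\alpha=\db\rho$ and $c$ is $\sigma'$ times a fixed form.

By (A), we can choose the charts so that $\alpha$ is real analytic on those which meet $\supp E$. Applying Lemma \ref{lem:local}(2) on these charts, we get
\[\sigma u=\db v_0+\nabla'b+\sum_\nu\alpha_\nu\wedge c_\nu.\]
Here the $c_\nu$ are $\sigma$-forms in $A^{n,q-1}(\cE)$ satisfying (a) or (b) of Proposition \ref{prop:est}, and $b$ is a $\sigma$-form in $A^{n-1,q}(\cE^+(E))$. The equation shows that $y=\nabla'b$ is a $\sigma$-form in $A^{n,q}(\cE^+)$. Since $T$ commutes with $\nabla'$,
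\[y=\nabla'Ky+Ty=\nabla'b_0,\qquad b_0=Ky+Tb.\]
So we may replace $b$ by the $\sigma$-form $b_0\in A^{n-1,q}(\cE^+)$.

\noindent{\bf Step 2.}
Write $\sigma u=x_1+x_2$, where
\begin{align*}
x_1&=\db\big((1-\theta)v_0\big)+\nabla'\big((1-\theta)b_0\big)+\sum\alpha_\nu\wedge c_\nu,\\
x_2&=\db(\theta v_0)+\nabla'(\theta b_0).
\end{align*}
Since $\cE^+=\cE$ off $C$, Proposition \ref{prop:est} applies to $x_1$. Then $x_2=\sigma u-x_1$ lies in $A^{n,q}(\cE)$, and Proposition \ref{prop:compact} applies to it. Choose $\mu$ large enough for Proposition \ref{prop:est} and for $\|u\|<\infty$. We obtain
\[|\langle u,f\rangle|\le c\Big(e(f)+\sum_l|\langle u_l,f\rangle|\Big)\]
for all test forms $f$. As $\tilde\eta$ is complete, test forms are dense in $\operatorname{Dom}\db\cap\operatorname{Dom}\db^*$ for the graph norm. So the inequality holds on that space.

Given $f\in\operatorname{Dom}\db^*$, apply it to the orthogonal projection of $f$ to $\ker\db$. This projection changes neither $\db^*f$ nor the products with the closed forms $u$ and $u_l$. Thus
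\[|\langle u,f\rangle|\le c\Big(\|\db^*f\|+\sum_l|\langle u_l,f\rangle|\Big).\]
By the Hahn--Banach theorem, $u=\db h+\sum a_lu_l$ for an $F$-valued form $h$ with $\|h\|<\infty$ and constants $a_l$. By the $L^2$ resolution of \S2.2, $[u]=\sum a_l[u_l]$ in $H^q(X,\cS)$. This class vanishes in $H^q(X,\cS^+)$.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:wu}.}
For (1), take $B=\frac1ND'$, and let $C$ be the union of the components along which $B$ and $D_l$ agree. The canonical section of $\cO_X(D')$ gives a metric with $\Theta=0$. By the definition of $D_l$, we have $\cV^{\le B-\epsilon C}=\cV^{\le0}$, and the other components of $D'$ are not jumping.

For (2), use $\cL^{-1}$ and $B=-\frac1ND'=\sum t_iD_i$. Let $C$ be the union of the components with $t_i=0$. The hypothesis says that no residue eigenvalue along $D_i$ is congruent modulo $\mathbb Z$ to a number in $[t_i,0)$. Hence $\cV^{\le B-\epsilon C}=\cV^{\ge-D}$, and the components outside $C$ are not jumping. In both cases Theorem \ref{thm:main} applies.
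\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:ex}.}
Let $\mathfrak H$ be the upper half plane. The group $SL_2(\R)$ acts on $\mathfrak H\times\bbC^2$ by the formula familiar from Jacobi forms,
\[(w,z,t)\mapsto\Big(\frac{aw+b}{cw+d},\ \frac z{cw+d},\ t-\frac{cz^2}{cw+d}\Big).\]
Direct substitution shows that the following are invariant:
\[r=\frac{|z|^2}{\operatorname{Im}w},\qquad\tau=t-\frac{z^2}{w-\bar w},\qquad\Omega=\frac{dw\wedge dz\wedge dt}{z^3}.\]
At $w=\sqrt{-1}$, the Levi form of $r$ dominates a positive multiple of $|dz|^2+|z|^2|dw|^2$, while the complex Hessian of $\tau$ is $O(|z||dz||dw|+|z|^2|dw|^2)$. By invariance, $\rho_0=Mr+|\tau|^2$ is therefore psh on $\{|\tau|<1\}$ for a large constant $M$.

Let $\Gamma\subset SL_2(\R)$ be a torsion free cocompact lattice. Put $X=\Gamma\backslash\{\rho_0<1\}$ and $D=(z=0)$. Then $-\log(1-\rho_0)$ is a real analytic psh exhaustion. The function $\rho_0$ is strictly psh on the fibers of $X\to\Gamma\backslash\mathfrak H$. So the sum of $\ii\partial\db\rho_0$ and the pullback of the hyperbolic area form is a K\"ahler form.

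The form $\Omega$ identifies $\omega_X(D)\to\omega_X(3D)$ with $\cO_X(-2D)\to\cO_X$. The function $t$ is invariant modulo $z^2$, so it defines a section of $\cO_{2D}$. It suffices to show that this section does not extend to $X$. An extension would have the form $t+z^2h(w,t)+O(z^3)$. Subtract the invariant function $\tau$ and look at the coefficient of $z^2$. Since $z^2$ transforms like $dw$, the form
\[\Big(h(w,0)+\frac1{w-\bar w}\Big)dw\]
descends to the compact curve $\Gamma\backslash\mathfrak H$. Its exterior derivative is a nonzero multiple of the area form. This contradicts Stokes' theorem.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:smooth}.}
Add a constant to $\rho$ so that $\rho\ge2$. Represent a class in the kernel by $u=\db v$, and start from \eqref{eq:start}, now with $\cE^+=\cE$.

For (1), run Step 1 of the proof of Theorem \ref{thm:main} with Lemma \ref{lem:local}(1). This gives
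\[\sigma u=\db v_0+\nabla'b_0+y,\qquad y=\sum_{\nu,\beta}(\partial^\beta\alpha_\nu)\wedge c_{\nu,\beta},\]
where $v_0,b_0,c_{\nu,\beta}$ are $\sigma$-forms in $A^{\bullet,\bullet}(\cE)$. For large $\mu$, the forms $u$ and $y/\sigma$ have finite norm, and $\langle u-y/\sigma,f\rangle=O(e(f))$ by Proposition \ref{prop:est}.

Let $f$ be an $L^2$ harmonic form. By density and Lemma \ref{lem:bochner}, the associated form $g$ is holomorphic and $\bar\alpha_\nu\wedge g=0$. Differentiating in the variables $\bar z_i$ gives $\overline{\partial^\beta\alpha_\nu}\wedge g=0$. Hence $\langle u,f\rangle=\langle y/\sigma,f\rangle=0$. The closed form $u$ is thus an $L^2$ limit of exact forms, and its class lies in the closure of zero. On a holomorphically convex manifold coherent cohomology is Hausdorff \cite[Lem.~1.4]{CDM}.

For (2), the components of $E$ are disjoint, so we can take for $K$ a sum of single steps $\sum\lambda_\nu K_{i,\nu}$ with disjoint supports. As $K_{i,\nu}$ contracts with $z_i\partial_i$, the forms $dz_l\wedge K_{i,\nu}(\sigma v)$ have values in $\cE$. Thus $\Theta\wedge w$ is already a sum of terms as in Proposition \ref{prop:est}(a). For $\sigma'\db\rho\wedge v$, one application of \eqref{eq:down} suffices, and it produces terms as in (b) and (c). The rest of the proof of Theorem \ref{thm:main} is unchanged.
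\qed

\section{Applications}

\subsection{Extension from non-reduced divisors}
For the trivial VHS we obtain an extension theorem with no condition on the normal bundle.

\begin{cor}
Let $X$ be a K\"ahler manifold with a real analytic psh exhaustion. Let $B=\sum t_iD_i$, with $0<t_i\le1$ and $\lfloor B\rfloor$ compact. Suppose that $\cL-B$ is semipositive, with real analytic curvature vanishing near $\lfloor B\rfloor$. Then for every effective divisor $E$ supported on $D$ and every $q$, the restriction
\[H^q(X,\omega_X\otimes\cL(E))\to H^q(E,\omega_X\otimes\cL(E)|_E)\]
is surjective.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} in degree $q+1$ with $C=\lfloor B\rfloor$, for which $S^{\le B-\epsilon C}(V)=\cO_X$. Then use the long exact sequence.
\end{proof}

\subsection{Direct images under non-proper maps}
The injectivity also passes to higher direct images which need not be coherent.

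\begin{cor}
In Theorem \ref{thm:main}, suppose that $C=0$ and that $\rho$ is real analytic near $\supp E$. Then for every holomorphic map $\pi\colon X\to Y$ to a complex space and every $q$, the map
\[R^q\pi_*\big(S^{\le B}(V)\otimes\omega_X\otimes\cL\big)\to R^q\pi_*\big(S^{\le B}(V)\otimes\omega_X\otimes\cL(E)\big)\]
is injective.
\end{cor}

\begin{proof}
Embed a neighborhood of a point of $Y$ in $\bbC^m$, with the point at the origin. Let $Y_\delta$ be its intersection with the ball of small radius $\delta$. The function $\rho-\log(\delta^2-|\pi|^2)$ is a psh exhaustion of $\pi^{-1}(Y_\delta)$, and it is real analytic near $\supp E$. Apply Theorem \ref{thm:main} on $\pi^{-1}(Y_\delta)$ and take the direct limit as $\delta\to0$.
\end{proof}

\end{document}
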